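# Instability of ground states for mass-critical dispersive equations of KdV type

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the ground state of $u_t=\partial_{x_1}\big((-\Delta)^{\alpha/2}u-|u|^{p-1}u\big)$ on $\mathbb R^d$ is orbitally unstable at the mass-critical power $p=1+2\alpha/d$, for every $d\ge1$ and $0<\alpha\le2$. The same holds for every larger energy-subcritical power. The theorem also covers anisotropic equations, including the critical fractional KP-I equation, without assuming uniqueness or nondegeneracy of ground states. The proof extends Ohta's Lyapunov functional for degenerate bound states by pairing the odd part of the solution with a dilation of its even part.

## 1. Introduction

We consider real solutions of
$$u_t=\partial_1\big(m(D)u-f(u)\big),\qquad x=(x_1,x')\in\mathbb R\times\mathbb R^{d-1},\tag{1}$$
where $p>1$ and $f(u)=|u|^{p-1}u$ or $f(u)=|u|^p$. This includes $u^p$ for integer $p$.

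### Previous results

For $m=|\xi|^\alpha$, ground states are expected to be stable exactly when $p<1+2\alpha/d$. For stability in that range, which is conditional on the Cauchy theory, see [BSS, LPS1, An, RR].

At the **critical power**, instability has been established in particular cases:

- $d=1$, $\alpha=2$, by Martel and Merle [MM];
- $d=1$, $\alpha$ close to $2$, through the blow-up theorem of Kenig, Martel and Robbiano [KMR];
- $d=1$, $\alpha=1$, through the minimal-mass blow-up solution of Martel and Pilod [MP];
- $d=2$, $\alpha=2$, by Farah, Holmer and Roudenko [FHR].

Méndez and Riaño [MR] obtained instability results for the Shrira equation ($d=2$, $\alpha=1$) by means of a monotonicity formula.

In the **supercritical range**, the classical results are [BSS, dB, dBS]. For $\alpha<2$, the most general theorem we know is due to Riaño and Roudenko [RR]. It requires $p$ to be an integer, and $\alpha>\frac12$ if $d=1$. They ask about non-integer powers.

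For the fractional KdV equation $u_t+uu_x-|D|^\alpha u_x=0$, instability for $\frac13<\alpha\le\frac12$ is posed as a problem in [LPS1, §2.1]. Spectral instability is known for $\alpha<\frac12$ [KS, An], and the critical case $\alpha=\frac12$ is listed as open in [An]. For the three-dimensional critical Zakharov–Kuznetsov (ZK) equation, instability is stated as an expectation and studied numerically in [KRS].

### Setting

Let $a=\operatorname{diag}(a_1,\dots,a_d)$ with $a_j>0$, and put $|a|=\sum a_j$. We assume that $m$ is continuous on $\{\xi_1\ne0\}$ and that
$$m(\pm\xi_1,\pm\xi')=m(\xi),\qquad m(e^{sa}\xi)=e^sm(\xi),\qquad \inf_{|\xi|=1}m>0 .$$
Set
$$q=p+1,\qquad \sigma=\tfrac12|a|(p-1),\qquad \nu=\tfrac q2-\sigma .$$
We always assume energy subcriticality, $\nu>0$. The mass-critical case is $\sigma=1$.

The energy space $X$ has norm $\|u\|^2=\int(1+m)|\hat u|^2$. We write $\|\cdot\|_*$ for the dual norm and $\langle\cdot,\cdot\rangle$ for the $L^2$ pairing. Distances are measured in $X$. Define
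$$K(u)=\tfrac12\langle m(D)u,u\rangle,\quad N(u)=\tfrac1q\int uf(u),\quad M(u)=\tfrac12\int u^2,\quad E=K-N .$$

A *ground state* is a maximizer $\phi$ of $N(u)/\|u\|^q$ that solves $E'(\phi)+\phi=0$. It gives the solitary wave $\phi(x_1-t,x')$, and other speeds follow by scaling. Let $\mathcal G$ be the set of ground states. Let $\mathcal G_0$ consist of those that are even in $x_1$ and even in $x'$. Conditions on $x'$ are void if $d=1$. By Lemma 1 below, $K,N,M,E$ take constant values $K_0,N_0,M_0,E_0$ on $\mathcal G$. Put $L_\phi=m(D)+1-f'(\phi)$.

Let $\mathscr T$ be the space of real functions $\zeta$ with $\hat\zeta\in C_c^\infty(\{\xi_1\neq0\})$. It is dense in $X$ and in $X^*$.

Well-posedness in $X$ is unknown for many of these equations, so we use a weak notion of solution. A *solution on $[0,T]$* is a weakly continuous map $u:[0,T]\to X$, even in $x'$, such that
$$\tfrac{d}{dt}\langle u,\zeta\rangle=-\langle E'(u),\partial_1\zeta\rangle\quad(\zeta\in\mathscr T),\qquad M(u(t))\le M(u(0)),\qquad E(u(t))\le E(u(0)).$$
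For data even in $x'$, this includes the solutions given by the usual local theories with uniqueness and conservation laws.

We use the following hypothesis.

> **(H)** Every ground state is a translate of an element of $\mathcal G_0$. There is $\zeta_0\in\mathscr T$, odd in $x_1$, such that $\langle\phi,\partial_1\zeta_0\rangle\ne0$ for all $\phi\in\mathcal G_0$. For $\phi\in\mathcal G_0$, every $w\in\ker L_\phi$ that is odd in $x_1$ and even in $x'$ is a multiple of $\partial_1\phi$.

Nothing is assumed about the even part of the kernel.

### Results

**Theorem A.** *Hypothesis (H) holds in each of the following cases.*

- **(I)** $m=|\xi|^\alpha$, *with $0<\alpha\le2$ and $d\ge1$.*
- **(II)** $m=|\xi_1|^\alpha+|\xi'|^\beta$, *with $0<\alpha,\beta\le2$ and $d\ge2$.*
- **(III)** *$f(u)=u^p$ with $p\ge2$ an integer, and either $d=1$, or $d=2$ and $m=m_1(\xi_1)+m_2(\xi_1)\xi_2^2$ with $m_1,m_2>0$.*

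**Theorem B.** *Assume (H) and $\sigma\ge1$. If $\sigma=1$ and $p<2$, assume also that we are in case (I). Then there are $\eta,\eta'>0$ with the following property. Let $u_0\in X$ be even in $x'$ and satisfy*
$$\begin{cases}M(u_0)\ne M_0\ \text{ and }\ \operatorname{dist}(u_0,\mathcal G)^2\le\eta\,|M(u_0)-M_0|,&\text{if }\sigma=1,\\[2pt] M(u_0)\le M_0\ \text{ and }\ E(u_0)<E_0,&\text{if }\sigma>1.\end{cases}$$

**(a)** *There is $T_*<\infty$ such that no solution on $[0,T_*]$ with $u(0)=u_0$ satisfies $\operatorname{dist}(u(t),\mathcal G)\le\eta$ for all $t\in[0,T_*]$.*

**(b)** *If $\operatorname{dist}(u_0,\mathcal G)\le\eta'$, there is a solution on some interval $[0,T]$ with $u(0)=u_0$ and $\operatorname{dist}(u(T),\mathcal G)\ge2\eta'$.*

Let $U_su(x)=e^{|a|s/2}u(e^{sa}x)$, a unitary group on $L^2$. For $\phi\in\mathcal G_0$ and small $s\neq0$, the data $(1+s)\phi$ are admissible when $\sigma=1$, and the data $U_s\phi$ are admissible when $\sigma>1$. Thus **every ground state is orbitally unstable, and so is the set of all ground states.** Part (b) shows that this is not merely a failure of existence.

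Case (I) settles the whole expected range of instability. To our knowledge, the following instances are new:

1. the fractional KdV equation for $\frac13<\alpha\le\frac12$;
2. the critical dispersion-generalized Benjamin–Ono equations for all $0<\alpha<2$ not covered by [KMR, MP];
3. the critical ZK equation in every dimension $d\ge3$, and the full range of its fractional versions;
4. non-integer supercritical powers in the setting of [RR];
5. the critical Benjamin–Ono–ZK equation, $m=|\xi_1|+\xi_2^2$, $p=\frac73$;
6. the critical fractional KP-I equation of [LPS2], $m=|\xi_1|^{4/3}+\xi_2^2/\xi_1^2$, $f(u)=u^2$.

We do not prove blow-up. For the generalized KP-I equation with $m=\xi_1^2+\xi_2^2/\xi_1^2$ and the non-integer critical power $p=\frac73$, our result remains conditional on (H).

### The idea

For a Hamiltonian system $u_t=JE'(u)$, Ohta [Oh], refining [GSS], uses the bounded functional $\langle v,J^{-1}\psi\rangle$. Here $v$ is the modulated solution and $\psi$ is a fixed degenerate direction. A third-order Taylor expansion shows that the conservation laws force the derivative of this functional to have a sign.

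Two things prevent a direct application. First, $J=\partial_1$ is not invertible. Second, the critical degeneracy has infinite order, so $\psi$ must move with the solution.

We take for $\psi$ a difference quotient of the dilations of the *even part of $v$ itself*. We truncate $\partial_1^{-1}$ at a frequency chosen after the initial datum. Parity makes the errors quadratic in $E'(v)+cv$, where $c$ is the modulated speed, uniformly in the truncation. The conservation laws make these errors small compared with the main term. No monotonicity formula or spatial decay of the solution is used.

Below, $C$ and $O(\cdot)$ depend only on the equation and on $\zeta_0$.

## 2. Preliminaries

Since $|\{m\le t\}|=Ct^{|a|}$ and $\nu>0$, we have $(1+m)^{-1/2}\in L^r$ for $r=2q/(p-1)$. The Hausdorff–Young and Hölder inequalities give
$$\|\chi(D)u\|_{L^q}\le C\|\chi\hat u\|_{L^{q'}}\le C\|\chi(1+m)^{-1/2}\|_{L^r}\|u\|\tag{2}$$
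for bounded $\chi$. Hence $X\subset L^q$, and the embedding is locally compact. It follows that $E\in C^2(X)$, that $E':X\to X^*$ is weakly sequentially continuous, and that $w\mapsto f'(\phi)w$ is compact from $X$ to $X^*$.

We will use the scaling relations
$$b(D)U_s=U_s\,b(e^{sa}D),\quad f(U_su)=e^{\sigma s}U_sf(u),\quad K(U_su)=e^sK(u),\quad N(U_su)=e^{\sigma s}N(u).\tag{3}$$
For $|s|\le1$, the operators $U_s$ are uniformly bounded on $X$, $X^*$ and $L^q$.

**Lemma 1.** *The set $\mathcal G$ is nonempty and $\mathcal G_0$ is compact. The functionals $K,N,M$ are constant on $\mathcal G$, with $K_0=\sigma N_0$ and $M_0=\nu N_0$. With $\tau=K/K_0$ and $\mu=M/M_0$,*
$$W:=N_0\tau^\sigma\mu^\nu-N\ge0\quad\text{on }X.$$

*Proof.* Take a maximizing sequence with $\|u_j\|=1$. By (2), for a fixed large $n$ the functions $1_{\{m\le n\}}(D)u_j$ are bounded below in $L^q$, hence in $L^\infty$. After translations, a subsequence therefore has a weak limit $u\ne0$.

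With $t=\|u\|^2$, the Brezis–Lieb lemma gives $1\le t^{q/2}+(1-t)^{q/2}$. So $t=1$ and the convergence is strong. Thus $\mathcal G$ is nonempty and compact modulo translations. If $\phi_j\in\mathcal G_0$ and $\phi_j(\cdot+y_j)$ converges, then by evenness so does $\phi_j(\cdot-y_j)$. This forces $y_j$ to be bounded, so $\mathcal G_0$ is compact.

On $\mathcal G$ we have $\|\phi\|^2=qN(\phi)$. This fixes $N(\phi)=N_0$ and gives $K+M=(\sigma+\nu)N_0$. Differentiating the quotient along $U_s\phi$ gives $K=\sigma N_0$. Maximality now reads
$$N(u)\le N_0\Big(\frac{\sigma\tau+\nu\mu}{\sigma+\nu}\Big)^{\sigma+\nu}.$$
Apply this to $U_su$ with $e^s=\mu/\tau$. ∎

Near $\mathcal G$, the functional $W$ has bounded second derivative, and
$$W'(u)=\tau^{\sigma-1}\mu^\nu\, m(D)u+\tau^\sigma\mu^{\nu-1}u-f(u).\tag{4}$$
Since $W\ge0$ and $W$ vanishes on $\mathcal G$, Taylor's formula gives, near $\mathcal G$,
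$$W(u)\le C\operatorname{dist}(u,\mathcal G)^2,\qquad \|W'(u)\|_*^2\le CW(u).\tag{5}$$
For the second inequality, evaluate $W\geq 0$ at $u$ minus a small fixed multiple of the gradient of $W$.

Write $S_c=E+cM$.

**Lemma 2.** *Let $\mathcal K\subset\mathcal G$ be compact and let $Z\subset X$ be a closed subspace. Let $\zeta_1,\dots,\zeta_n\in\mathscr T$ be such that, for $\phi\in\mathcal K$, no nonzero element of $Z\cap\ker L_\phi$ is orthogonal to all the $\zeta_j$. Then*
$$\|v_1-v_2\|\le C\|S_c'(v_1)-S_c'(v_2)\|_*+C\sum_j|\langle v_1-v_2,\zeta_j\rangle|$$
*whenever $v_1-v_2\in Z$ and $|c-1|+\|v_1-\phi\|+\|v_2-\phi\|$ is sufficiently small for some $\phi\in\mathcal K$. Such a family $\zeta_j$ exists for $Z=X$.*

*Proof.* Each $L_\phi$ is an isomorphism $X\to X^*$ minus a compact operator, and it depends continuously on $\phi$. Suppose that $\phi_k\in\mathcal K$, $\|w_k\|=1$ and $L_{\phi_k}w_k\to0$. Then along a subsequence $\phi_k\to\phi$ and $w_k\to w\in\ker L_\phi$ strongly. By contradiction,
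$$\|w\|\le C\|L_\phi w\|_*+C\sum_j|\langle w,\zeta_j\rangle|\qquad(w\in Z,\ \phi\in\mathcal K).$$
The stated estimate follows because $S_c''$ is close to $L_\phi$ on the segment $[v_1,v_2]$. The same compactness shows that, for $Z=X$, finitely many terms of a sequence in $\mathscr T$ that is dense in $X^*$ suffice. ∎

From now until Section 7 we assume (H).

**Lemma 3.** *For every small $\rho>0$ there is $\eta\in(0,\rho)$ with the following property. Let $u$ be a solution on $[0,T]$ with $\operatorname{dist}(u(t),\mathcal G)\le\eta$. There is $z\in C^1[0,T]$ such that*
$$v=u(\cdot+ze_1),\qquad c=\dot z,\qquad g=E'(v)+cv$$
*satisfy $v_t=\partial_1g$ weakly, and*
$$\operatorname{dist}(v,\mathcal G_0)\le\rho,\qquad|c-1|\le\rho,\qquad\langle v,\zeta_0\rangle=0,\qquad \|g\|_*\le C\inf_{c'\in\mathbb R}\|E'(v)+c'v\|_* .\tag{6}$$

*Proof.* Here $o(1)$ refers to $\eta\to0$. A nonzero $L^2$ function has at most one centre of symmetry. So, by compactness,
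$$\phi_1,\phi_2\in\mathcal G_0,\quad\|\phi_1(\cdot+y)-\phi_2\|=o(1)\quad\Longrightarrow\quad|y|=o(1).\tag{7}$$
Since $u$ is even in $x'$, (H) and (7) give $y(t)\in\mathbb R$ with $\operatorname{dist}(u(t,\cdot+y(t)e_1),\mathcal G_0)=o(1)$. Weak continuity, weak lower semicontinuity of the norm and (7) give $\limsup_{t'\to t}|y(t')-y(t)|=o(1)$.

The function $\Phi(t,z)=\langle u(t),\zeta_0(\cdot-ze_1)\rangle$ is $C^1$. By parity, $\Phi(t,y(t))=o(1)$. By (H), there is $z_0>0$, independent of small $\eta$, such that $|\partial_z\Phi|\ge z_0$ for $|z-y(t)|\le z_0$. Hence $\Phi(t,\cdot)$ has a unique zero $z(t)$ in this interval, and $z-y=o(1)$. By uniqueness and the implicit function theorem, $z\in C^1$.

The equation for $v$ follows. Differentiating $\langle v,\zeta_0\rangle=0$ gives $\langle g,\partial_1\zeta_0\rangle=0$. Therefore $|c-c'|\le C\|E'(v)+c'v\|_*$ for every $c'$. This gives the last bound in (6), and the choice $c'=1$ gives $c-1=o(1)$. ∎

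Write $v=v_e+v_o$ for the decomposition into even and odd parts in $x_1$.

**Lemma 4.** *For small $\rho$ and $|s|\le1$,*
$$\|v_o\|\le C\|g\|_*,\qquad\|U_sv-v\|\le C(\|g\|_*+|s|).$$
*Also $\|U_s\phi-\phi\|\le C|s|$ for $\phi\in\mathcal G_0$.*

*Proof.* For the first bound, apply Lemma 2 to $v$ and its reflection in $x_1$. Take $Z$ to be the functions odd in $x_1$ and even in $x'$, with the single test function $\zeta_0$. This is permitted by (H), and $\langle v_o,\zeta_0\rangle=0$.

For the second, we may assume that $s$ is small. By (3), $S_c'(U_sv)=U_sg+O(|s|)$ in $X^*$. Moreover $\langle U_sv-v,\zeta_j\rangle=\langle v,U_{-s}\zeta_j-\zeta_j\rangle=O(|s|)$. Apply Lemma 2 with $Z=X$. The last bound is the case $v=\phi$, $c=1$. ∎

## 3. The Lyapunov functional

For $0<h\le1$ let
$$\Lambda_h=\frac{U_h-U_{-h}}{2h}.$$
This operator is skew-adjoint on $L^2$ and preserves parity. For a symmetric operator $B$,
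$$2h\langle Bw,\Lambda_hw\rangle=\langle(BU_h-U_hB)w,w\rangle.\tag{8}$$

**Proposition 5.** *For each $h\in(0,1]$ and $\varepsilon>0$ there is a bounded quadratic form $A_{h,\varepsilon}$ on $L^2$ with the following property. In the setting of Lemma 3, $t\mapsto A_{h,\varepsilon}(v(t))$ is Lipschitz and, for almost every $t$,*
$$\Big|\frac d{dt}A_{h,\varepsilon}(v)-\langle g,\Lambda_hv\rangle\Big|\le C\big(\|g\|_*^2+\varepsilon^2\big).$$
*The constant $C$ and the required smallness of $\rho$ are independent of $h$ and $\varepsilon$.*

*Proof.* Fix an even $\theta\in C_c^\infty(-2,2)$ with $0\le\theta\le1$ and $\theta=1$ on $[-1,1]$. For $R>0$ put
$$\Theta=\theta(RD_1),\qquad\Pi=1-\Theta,\qquad G=\partial_1^{-1}\Pi .$$
The operator $G$ is skew-adjoint, has norm at most $R$, and exchanges parities. Define
$$A(v)=\langle Gv_o,\Lambda_hv_e\rangle .$$

*Step 1: differentiation.* By skew-adjointness and parity,
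$$A(v(t_2))-A(v(t_1))=-\langle v(t_2)-v(t_1),\zeta\rangle,\qquad\zeta=G\Lambda_hv_e(t_2)+\Lambda_hGv_o(t_1).$$
Both $\zeta$ and $\partial_1\zeta$ lie in $X$. By density, the right side equals $\int_{t_1}^{t_2}\langle g(t),\partial_1\zeta\rangle\,dt$. So $A(v)$ is Lipschitz. At each Lebesgue point of $g:[0,T]\to X^*$, weak continuity of $v$ gives
$$\frac d{dt}A(v)=\langle g,\ \Pi\Lambda_hv_e+\partial_1\Lambda_hGv_o\rangle .$$

*Step 2: the odd part.* By (3),
$$\partial_1U_sG-\Pi U_s=U_s\Big[e^{a_1s}\big(1-\theta(RD_1)\big)-\big(1-\theta(e^{a_1s}RD_1)\big)\Big].$$
The symbol in brackets is $O(|s|)$ uniformly in $R$. Hence $\partial_1\Lambda_hG-\Pi\Lambda_h$ is bounded on $X$, uniformly in $h$ and $R$. By Lemma 4,
$$\frac d{dt}A(v)=\langle g,\Lambda_hv\rangle-\langle g,\Theta\Lambda_hv\rangle+O(\|g\|_*^2).$$

*Step 3: low frequencies.* Let $P$ be the Fourier projection onto $\{|\xi_1|\le2e^{a_1}/R\}$. Put $\omega_R=\|P\|_{X\to L^q}$. By (2), $\omega_R\to0$ as $R\to\infty$. Since $(m(D)+c)v=g+f(v)$, duality gives
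$$\|Pv\|\le C(\|g\|_*+\omega_R).$$
With $b(\xi)=(m(\xi)+c)\theta(R\xi_1)$, we have
$$\langle g,\Theta\Lambda_hv\rangle=\langle b(D)v,\Lambda_hv\rangle-\langle f(v),\Theta\Lambda_hv\rangle .$$
The last term is $O(\omega_R/h)$. Also
$$|b(e^{ha}\xi)-b(\xi)|\le Ch\,(1+m(\xi))\,1_{\{|\xi_1|\le2/R\}}.$$
So (3) and (8) bound the first term by $C\|Pv\|^2$. Choose $R$ so that $\omega_R^2+\omega_R/h\le\varepsilon^2$. ∎

## 4. The critical case

Let $\sigma=1$. Then $E_0=0$, $E(U_su)=e^sE(u)$ and $E'(U_su)=e^sU_sE'(u)$. Formally, $\langle g,\Lambda_hv\rangle\to E(v)$ as $h\to0$. We need a version of this that is uniform for $v$ in the energy space.

**Lemma 6.** *There are constants $\gamma>0$ and $b_1,\dots,b_n$ such that the following holds for small $\rho$ and $\varepsilon>0$. If $\|g\|_*\le\varepsilon$ and $h=\varepsilon^\gamma$, then*
$$\sum_{k=1}^nb_k\langle g,\Lambda_{kh}v\rangle=E(v)+O(\varepsilon^2).$$

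*Proof for $p\ge2$.* Take $n=b_1=\gamma=1$, so that $h=\varepsilon$. Put $w_\pm=U_{\pm h}v-v$. By Lemma 4, $\|w_\pm\|\le C\varepsilon$. Since $p\ge2$, $E''$ is Lipschitz on bounded sets, and the trapezoid rule gives
$$2\big(E(U_hv)-E(v)\big)=\langle E'(v)+E'(U_hv),w_+\rangle+O(\varepsilon^3).$$
By scaling, $\langle E'(U_hv),w_+\rangle=-e^h\langle E'(v),w_-\rangle$. Since $\langle v,\Lambda_hv\rangle=0$, we obtain
$$2(e^h-1)E(v)=2h\langle g,\Lambda_hv\rangle-(e^h-1)\langle E'(v),w_-\rangle+O(\varepsilon^3).$$
Unitarity of $U_{-h}$ gives
$$\langle E'(v),w_-\rangle=\langle g,w_-\rangle+\tfrac c2\|w_-\|_{L^2}^2=O(\varepsilon^2).$$
Divide by $2(e^h-1)$ and use $\langle g,\Lambda_hv\rangle=O(\varepsilon)$.

*Proof for $p<2$ in case (I).* Let $Q$ be the positive radial ground state, and let $\Lambda=\partial_sU_s|_{s=0}$. We use the facts recalled in Section 7.1 and the following properties, proved there:
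$$s\mapsto U_sQ\ \text{ is }C^\infty\text{ into }X,\qquad Q^{p-2}\Lambda Q\in L^\infty.\tag{9}$$
Changing the sign of $v$ if necessary, we may assume that $v$ is near $Q$. Put
$$Q_c=U_{\log c}Q,\qquad w=v-Q_c,\qquad V=pQ_c^{p-1},\qquad L=m(D)+c-V.$$
Then $S_c'(Q_c)=0$, and differentiation in $c$ gives $L\Lambda Q_c=-cQ_c=E'(Q_c)$.

Among functions even in $x'$, the kernel of $L_Q$ is $\mathbb R\,\partial_1Q$. So Lemma 2 with the test function $\zeta_0$ gives $\|w\|\le C\varepsilon$. We have
$$g=Lw-r,\qquad|r|\le C\min\big(|w|^p,\ Q_c^{p-2}w^2\big).$$

By (9), $x\cdot\nabla V$ is bounded, so $\|V(e^{ha}\cdot)-V\|_\infty\le Ch$. Hence (3) and (8) give $\langle Lw,\Lambda_hw\rangle=O(\varepsilon^2)$. By Hölder's inequality, $\langle r,\Lambda_hw\rangle=O(\varepsilon^{p+1}/h)$. Taking $\gamma=p-1$, we get $\langle g,\Lambda_{kh}w\rangle=O(\varepsilon^2)$ for each fixed $k$.

Choose $n$ with $2n\gamma\ge1$. Solve the Vandermonde system $\sum_kb_k=1$, $\sum_kb_kk^{2j}=0$ for $1\le j<n$. By (9),
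$$\sum_kb_k\Lambda_{kh}Q_c=\Lambda Q_c+O(h^{2n})=\Lambda Q_c+O(\varepsilon)\quad\text{in }X.$$
The sum in the lemma is therefore $\langle g,\Lambda Q_c\rangle+O(\varepsilon^2)$. Finally, (9) gives $\langle r,\Lambda Q_c\rangle=O(\varepsilon^2)$. Since $E(Q_c)=0$,
$$\langle g,\Lambda Q_c\rangle=\langle E'(Q_c),w\rangle+O(\varepsilon^2)=E(v)+O(\varepsilon^2).\qquad∎$$

**Proof of Theorem B(a) for $\sigma=1$.** Let $\rho$ be small and take $\eta$ from Lemma 3. Suppose that a solution stays within distance $\eta$ of $\mathcal G$ on $[0,T]$. Put
$$\delta=\mu(u_0)^\nu-1\ne0 .$$
Then $|\delta|\le C\rho$. By (5) and the hypothesis on $u_0$, we have $W(u_0)\le C\rho|\delta|$.

Since $W=E+K(\mu^\nu-1)$,
$$W(v)+\big[E(u_0)-E(v)\big]+K(v)\big[\mu(u_0)^\nu-\mu(v)^\nu\big]=W(u_0)+\big(K(v)-K(u_0)\big)\delta .$$
The three terms on the left are nonnegative, and the right side is at most $C\rho|\delta|$. Using also $E(u_0)=W(u_0)-K(u_0)\delta$, we obtain
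$$W(v)\le C\rho|\delta|,\qquad|\mu(v)-1|\le C|\delta|,\qquad E(v)=-K_0\delta+O(\rho|\delta|).$$
By (4), $E'(v)+\tau(v)v=W'(v)+O(|\delta|)$ in $X^*$. So (5) and (6) yield
$$\|g(t)\|_*^2\le C_1\rho|\delta|=:\varepsilon^2\qquad(0\le t\le T).$$

Let $h=\varepsilon^\gamma$ and $\mathcal A=\sum_kb_kA_{kh,\varepsilon}$. Proposition 5 and Lemma 6 give
$$\frac d{dt}\mathcal A(v)=-K_0\delta+O(\rho|\delta|).$$
Fix $\rho$, independently of $u_0$, so that the error is at most $K_0|\delta|/2$. Then
$$\tfrac12K_0|\delta|\,T\le|\mathcal A(v(T))-\mathcal A(v(0))|.$$
The form $\mathcal A$ is bounded on $L^2$ and depends only on $\rho$ and $\delta$. This bounds $T$ in terms of $u_0$. ∎

## 5. The supercritical case

**Proof of Theorem B(a) for $\sigma>1$.** Suppose again that we are in the setting of Lemma 3. Put $\delta=E_0-E(u_0)>0$ and $\ell(t)=\tau(v(t))-1=O(\rho)$. Since $E_0=(\sigma-1)N_0$, we have at $v(t)$
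$$W+N_0\tau^\sigma(1-\mu^\nu)+(E_0-E)=N_0(\tau^\sigma-\sigma\tau+\sigma-1)\le C\ell^2 .$$
The terms on the left are nonnegative. With (4)–(6), this gives
$$W(v)+|\mu-1|+\delta+\|g\|_*^2\le C\ell^2.\tag{10}$$

Let $\phi\in\mathcal G_0$ satisfy $\|v-\phi\|\le4\rho$, and put $\psi_\pm=(U_{\pm h}\phi-\phi)/h$. By Lemma 4, $\|\psi_\pm\|\le C$. Note that $\Lambda_h\phi=(\psi_+-\psi_-)/2$. Expanding $K(\phi+h\psi_\pm)=e^{\pm h}K_0$ gives
$$\langle m(D)\phi,\Lambda_h\phi\rangle=K_0+O(h).$$

We have $W(\phi+h\psi_\pm)=W(\phi)=0$ and $W'(\phi)=0$. So $\langle W''(\phi)\psi_\pm,\psi_\pm\rangle\to0$ as $h\to0$, uniformly in $\phi$. Given $\kappa\in(0,1)$, fix $h\le\kappa$ such that
$$\langle W''(w)\psi_\pm,\psi_\pm\rangle\le\kappa^2\qquad\text{whenever }\|w-\phi\|\le h.$$
Then take $\rho$ to be a sufficiently small multiple of $\kappa h$. For $|s|=|\ell|/\kappa$,
$$0\le W(v+s\psi_\pm)\le C\ell^2+s\langle W'(v),\psi_\pm\rangle .$$
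Using both signs of $s$, we get $|\langle W'(v),\Lambda_h\phi\rangle|\le C\kappa|\ell|$.

By (4) and skew-adjointness,
$$\langle g,\Lambda_hv\rangle=\langle W'(v),\Lambda_hv\rangle+(1-\tau^{\sigma-1}\mu^\nu)\langle m(D)v,\Lambda_hv\rangle .$$
Since $\|\Lambda_h(v-\phi)\|\le C\kappa$, it follows that both $\langle g,\Lambda_hv\rangle$ and $\langle g,\Lambda_h\phi\rangle$ equal
$$-(\sigma-1)K_0\,\ell+O(\kappa|\ell|).\tag{11}$$
Fix $\kappa$ small.

We claim that $\ell$ has constant sign. It never vanishes, by (10). Given $t_0$, choose $\phi\in\mathcal G_0$ with $\|v(t_0)-\phi\|\le\rho$. If $t_j\to t_0$ and $\phi_j\in\mathcal G_0$ satisfy $\|v(t_j)-\phi_j\|\le\rho$, then every limit point of $\phi_j$ is within $\rho$ of $v(t_0)$. Thus $\|v(t)-\phi\|\le4\rho$ for $t$ near $t_0$. The function $\langle g(t),\Lambda_h\phi\rangle$ is continuous, so (11) shows that the sign of $\ell$ is locally constant. This proves the claim.

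Apply Proposition 5 with $\varepsilon^2=\delta$. By (10), its error is $O(\ell^2)=O(\rho|\ell|)$. Hence $\frac d{dt}A_{h,\varepsilon}(v)$ has constant sign and modulus at least $\sqrt\delta/C$. Since $A_{h,\varepsilon}$ is bounded on $L^2$, this bounds $T$. ∎

## 6. Existence of escaping solutions

**Proof of Theorem B(b).** Part (a) remains true when $\eta$ is decreased, so we may take $\eta$ as small as needed. Let $\eta'<\eta$ and $P_n=1_{\{m\le n\}}(D)$. Consider the ordinary differential equation
$$\partial_tu_n=\partial_1P_nE'(u_n),\qquad u_n(0)=P_nu_0,$$
in $P_nX$. It conserves $M$, $E$ and evenness in $x'$, so it has a global solution.

For large $n$, let $t_n\le T_*$ be maximal such that $\operatorname{dist}(u_n,\mathcal G)\le\eta$ on $[0,t_n]$. The construction of $z$ in Lemma 3 tests the equation only against translates of $\zeta_0$. It therefore applies to $u_n$ for large $n$, and gives $|\dot z_n|\le2$. Consequently, all ground states within distance $\eta$ of some $u_n(t)$ with $t\le t_n$ lie in one compact set.

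By the Arzelà–Ascoli theorem, along a subsequence $t_n\to T$, and $\tilde u_n(t)=u_n(\min(t,t_n))$ converges weakly in $X$, uniformly in $t$, to some $u(t)$. On $[0,T]$ the limit satisfies the weak equation, the mass inequality and $\operatorname{dist}(u,\mathcal G)\le\eta$.

The differences $y_n=\tilde u_n(t)-u(t)$ satisfy $\limsup\|y_n\|\le2\eta$. Since $W\ge0$ and $\sigma\ge1$, we have $E(y_n)\ge\frac12K(y_n)$ for small $\eta$. The Brezis–Lieb lemma gives
$$E(u_0)=E(u(t))+E(y_n)+o(1),\qquad M(u_0)=M(u(t))+M(y_n)+o(1).\tag{12}$$
So the energy inequality holds, and $u$ is a solution.

By (a), $T<T_*$. Hence $\operatorname{dist}(u_n(t_n),\mathcal G)=\eta$ for large $n$. Put $d_0=\operatorname{dist}(u_0,\mathcal G)$ and $d_T=\operatorname{dist}(u(T),\mathcal G)$. The identities (12) also hold for $y_n=u_n(t_n)-u(T)$, with $t=T$. As $S_1$ is constant and $S_1'$ vanishes on $\mathcal G$, they give
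$$\tfrac14\limsup\|y_n\|^2\le S_1(u_0)-S_1(u(T))\le C(d_0^2+d_T^2).$$
Therefore $\eta\le d_T+\limsup\|y_n\|\le C_2(d_0+d_T)$, with $C_2\ge1$. Take $\eta'=\eta/(3C_2)$. ∎

## 7. Proof of Theorem A

### 7.1. Case (I), and proof of (9)

We use the following results, from [FL, FLS] for $\alpha<2$ and from [Kw, We] for $\alpha=2$.

- Up to translation and sign, there is one ground state $Q$. It is positive, bounded, smooth and radially decreasing.
- $\ker L_Q=\operatorname{span}\{\partial_1Q,\dots,\partial_dQ\}$.
- If $\alpha=2$, then $Q$ decays exponentially.
- If $\alpha<2$, then $Q$ is comparable to $\langle x\rangle^{-d-\alpha}$. The kernel $k$ of $(|D|^\alpha+1)^{-1}$ lies in $L^1\cap L^{r}$ for some $r>1$, and is $O(|x|^{-d-\alpha})$ at infinity. See [FLS, Proposition 3.1 and Lemma C.1].

For $f(u)=|u|^p$, the ground states are the positive ground states for $|u|^{p-1}u$. The first two facts give (H).

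To prove (9), first let $\alpha=2$. Apply Harnack's inequality and interior estimates to $Q/Q(x_0)$ on unit balls centred at $x_0$. They give $|\nabla^jQ|\le C_jQ$ for all $j$. With exponential decay, this implies (9).

Now let $\alpha<2$. Let $Y$ be the space of radial $w$ with $w/Q\in L^\infty$. Convolution with $k$ is bounded on $Y$. The map
$$(w,c)\mapsto w-k*\big(w^p+(1-c)w\big)$$
is $C^\infty$ from a neighbourhood of $(Q,1)$ in $Y\times\mathbb R$ into $Y$. Its derivative in $w$ at $(Q,1)$ is $w\mapsto w-k*(Vw)$, where $V=pQ^{p-1}$. This operator is invertible on radial $L^2$, by nondegeneracy and the Fredholm alternative.

It is also invertible on $Y$. Indeed, suppose that $w\in L^2$ is radial and $w-k*(Vw)\in Y$. Iterating Young's inequality shows that $w$ is bounded. Hence $w-k*(1_{\{|x|>R\}}Vw)\in Y$. For large $R$, a Neumann series converging in both $Y$ and $L^2$ gives $w\in Y$.

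The implicit function theorem now gives a smooth branch $c\mapsto w_c\in Y$ of solutions of $S_c'(w_c)=0$. By the equation, the branch is also smooth in $X$. Lemma 2, with $Z$ the radial functions, identifies $w_c$ with $U_{\log c}Q$. So $\Lambda Q\in Y$, and (9) follows.

### 7.2. Case (II)

As above, it suffices to treat $f(u)=|u|^{p-1}u$. The kernel of $(1+m(D))^{-1}$ is
$$k(x)=\int_0^\infty e^{-t}P_t^\alpha(x_1)P_t^\beta(x')\,dt .$$
The fractional heat kernels $P_t^\alpha$ and $P_t^\beta$ are positive and strictly radially decreasing.

Let $\phi\in\mathcal G$. By duality, $F=f(\phi)$ maximizes $\langle k*F,F\rangle/\|F\|_{L^{q'}}^2$. Since $k>0$, $F$ has one sign, and we may assume $\phi=k*F>0$.

We use the strict Riesz rearrangement inequality [LL, Theorem 3.9]. It says that, for a strictly symmetric-decreasing kernel, equality forces the other two functions to be symmetric-decreasing about a common point. Apply it to almost every pair of slices of $F$ in the $x_1$ variable, and then in the $x'$ variable. After a translation, $\phi$ is symmetric-decreasing in $x_1$ and in $x'$.

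In particular, $\langle\phi,\partial_1(x_1e^{-|x|^2})\rangle\neq0$ on $\mathcal G_0$. Density and compactness of $\mathcal G_0$ then provide $\zeta_0$.

Lemma 2, applied to $\phi$ and $\phi(\cdot+se_1)$, shows that $\psi=-\partial_1\phi\in X$. Moreover $L_\phi\psi=0$, and $\psi\ge0$ on $H=\{x_1>0\}$. Put $V=p\phi^{p-1}$. Every $w\in\ker L_\phi$ that is odd in $x_1$ satisfies
$$w(x)=\int_Hk_-(x,y)V(y)w(y)\,dy,\qquad k_-(x,y)=k(x-y)-k(x_1+y_1,x'-y').$$
The kernel $k_-$ is symmetric and strictly positive on $H\times H$. So $\psi>0$ on $H$, and
$$\int_HV\psi|w|\le\iint_{H\times H}V(x)\psi(x)\,k_-(x,y)\,V(y)|w(y)|\,dx\,dy=\int_HV\psi|w| .$$
Equality forces $w$ to have one sign on $H$. Now subtract from $w$ a multiple of $\psi$ so that $\int_HV\psi w=0$. The result must vanish, which proves (H).

### 7.3. Case (III)

We use Fourier rearrangement, as in Lenzmann and Sok [LS], and a reflection argument in the spirit of Lopes [Lo]. We also use the classical fact that a measurable function $\vartheta$ with values in $\mathbb R$ or $\mathbb R/2\pi\mathbb Z$ is almost everywhere affine if $\vartheta(\xi)+\vartheta(\tilde\xi)$ is almost everywhere a function of $\xi+\tilde\xi$.

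Let $\Sigma=\{\xi^1+\dots+\xi^q=0\}\subset(\mathbb R^d)^q$, where $q\ge3$. By (2) and Young's inequality, for $u_j\in X$,
$$\int u_1\cdots u_q=c_q\int_\Sigma\prod_j\hat u_j(\xi^j),$$
with $c_q>0$ and absolute convergence.

*Fourier positivity.* Let $\phi\in\mathcal G$ and $b=|\hat\phi|$. The inverse Fourier transform of $b$ has the same norm as $\phi$, and its value of $N$ is no smaller. So it is a ground state, and $(1+m)b$ is a positive multiple of the convolution power $b^{*p}$.

This convolution is lower semicontinuous. Thus $O=\{b^{*p}>0\}$ is open, symmetric, nonempty and equal to $\{b>0\}$ up to a null set. It contains its own $p$-fold sumset. It therefore contains its $(2p-1)$-fold sumset, and hence $O+(O-O)$. Since $O-O$ is a neighbourhood of $0$, we get $O=\mathbb R^d$.

Write $\hat\phi=e^{i\vartheta}b$. Equality of the two values of $N$ forces $\sum_j\vartheta(\xi^j)=0$ modulo $2\pi$ almost everywhere on $\Sigma$. So $\vartheta$ is affine. Since $\phi$ is real,
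$$\hat\phi=\pm e^{iy\cdot\xi}\,b,\qquad b>0\ \text{ a.e.}\tag{13}$$
The minus sign can occur only for odd $p$, when $-\phi$ is also a ground state. We may therefore assume $\hat\phi>0$. Then $\phi(-x)=\phi(x)$.

*Separate evenness when $d=2$.* Let $\tilde\phi$ be the Fourier transform in $x_1$ alone. Then
$$\|\phi\|^2=\iint\Big((1+m_1)|\tilde\phi|^2+m_2|\partial_2\tilde\phi|^2\Big)\,d\xi_1\,dx_2 .$$
The half-planes $\pm x_2>0$ contribute equally to this norm and to $N$. So $\phi^+(x)=\phi(x_1,|x_2|)$ is a ground state, and (13) applies to it.

Evenness in $x_2$ gives $y_2=0$. The traces of $\phi^+$ and $\phi$ on $\{x_2=0\}$ agree, so
$$\int\widehat{\phi^+}\,d\xi_2=\int\hat\phi\,d\xi_2>0\quad\text{for a.e. }\xi_1 .$$
Hence $\widehat{\phi^+}>0$, and $\phi^+$ is even in $x_1$. Together with $\phi(-x)=\phi(x)$, this gives $\phi\in\mathcal G_0$.

Every element of $\mathcal G_0$ has a Fourier transform of one strict sign. So we may choose any nonzero $\zeta_0\in\mathscr T$, odd in $x_1$, with $\widehat{\partial_1\zeta_0}\ge0$.

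*The odd kernel.* Let $w\in X$ be odd in $x_1$ and even in $x'$. Write $\hat w=i\vartheta b$, now with $\vartheta$ real-valued. Consider the positive measure $d\pi=c_q\prod_jb(\xi^j)$ on $\Sigma$. By the ground state equation, each marginal of $\pi$ is $(1+m)b^2\,d\xi$. Therefore
$$\langle L_\phi w,w\rangle=\int_\Sigma\Big(\vartheta(\xi^1)^2+p\,\vartheta(\xi^1)\vartheta(\xi^2)\Big)d\pi=\frac1q\int_\Sigma\Big(\sum_{j=1}^q\vartheta(\xi^j)\Big)^2d\pi .$$
If $L_\phi w=0$, then $\vartheta$ is affine. By parity it is a multiple of $\xi_1$, so $w$ is a multiple of $\partial_1\phi$. This proves (H) and completes the proof of Theorem A. ∎
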